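\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\R_{+}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cL}{\mathcal{L}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{On the number of real zeros of perturbed fewnomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take any system of $n$ real polynomial equations in $n$ variables with at most $t$ terms each, and subject its coefficients to independent random relative errors of size $\eps$. We prove that, with probability at least $1-\delta$, the result has at most
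$\big(C\,t\log^2 t\,\log\frac{nt}{\eps\delta}\big)^n$
nondegenerate positive zeros, where $C$ is an absolute constant. Thus, for fixed $n$, the conjectured polynomial fewnomial bound holds for every system after an exponentially small perturbation. The estimate is optimal up to the logarithmic factors. We also prove a deterministic bound of the same form for the zeros of bounded condition number, and a version for integer coefficients.
\end{abstract}

\section{Introduction}

The unknowns of a polynomial model are often positive by nature, as are the concentrations in a chemical reaction network~\cite{HJ}, and one wants to know how many positive solutions there can be. In one variable, Descartes' rule gives the answer $t-1$ for a polynomial with $t$ terms. Kushnirenko conjectured that $n$ equations in $n$ variables with $t$ terms each have at most $(t-1)^n$ nondegenerate positive solutions, that is, positive solutions with invertible Jacobian matrix. This is false~\cite{Haas}, but Khovanskii~\cite{Kho} proved that a bound independent of the degrees does exist. After improvements by Bihan and Sottile~\cite{BS} and by Wang and Wang~\cite{WW}, the bound for $n\ge2$ and $n+k+1$ exponent vectors in total stands at
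\[
 \tfrac32\, 2^{\binom k2}\,n^k .
\]
In the other direction, systems with $\binom{n+k}{n}$ positive solutions were constructed in~\cite{Bihan,WW}. The gap is the subject of the main problem of fewnomial theory, which is unsolved already for $n=2$; see~\cite{KPT,PR}.

\begin{question}\label{q}
For fixed $n$, does the maximal number of nondegenerate positive solutions grow only polynomially with the number $t$ of terms?
\end{question}

B\"urgisser, Erg\"ur and Tonelli-Cueto~\cite{BET} gave a positive answer on average: for a common support of size $t$ and centered Gaussian coefficients, the expected number of positive zeros is at most $2^{1-n}\binom tn$. Such an average says little about any particular system, because it gives almost no weight to the finely tuned cancellations that a counterexample might use. We show that the answer remains positive when the random system is concentrated in an exponentially small neighborhood of an \emph{arbitrary} system. This settles Question~\ref{q} in the sense of smoothed analysis~\cite{ST}, with a dependence on the noise level that is logarithmic instead of polynomial. We do not settle it in the worst case.

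We use the following terminology. Write $\Rp=(0,\infty)$. Fix \emph{supports} $A_1,\dots,A_n\subseteq\R^n$ with $2\le |A_i|\le t$ and \emph{weights} $\sigma_i\colon A_i\to\Rp$, and consider
\begin{equation}\label{eq:f}
 f_i(x)=\sum_{\alpha\in A_i}\sigma_i(\alpha)\,\xi_{i\alpha}\,x^\alpha,\qquad i=1,\dots,n .
\end{equation}
Let $N(f)$ be the number of nondegenerate zeros of $f=(f_1,\dots,f_n)$ in $\Rp^n$. We speak of the \emph{unmixed case} if all pairs $(A_i,\sigma_i)$ coincide and $t>n$. For $\rho\ge1$, a real random variable $\xi$ is \emph{$\rho$-admissible} if $\E|\xi|\le1$ and $\xi$ has a density bounded by $\rho$. It need not be centered, and it may be confined to an interval of length $1/\rho$. Throughout, $C$ denotes a sufficiently large absolute constant.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let the $\xi_{i\alpha}$ be independent and $\rho$-admissible, let $0<\delta<1$, and put $L=C\log^2t\,\log(nt\rho/\delta)$. For all supports and weights, with probability at least $1-\delta$,
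\[
 N(f)\le t^nL^n,\qquad\text{and in the unmixed case}\qquad N(f)\le\binom tn L^n .
\]
\end{theorem}

\begin{corollary}\label{cor:smoothed}
Take any system with at most $t$ terms per equation, and let $0<\eps\le1$. Replace each coefficient $c_{i\alpha}$ by $c_{i\alpha}(1+\eps\zeta_{i\alpha})$, where the $\zeta_{i\alpha}$ are independent and either standard Gaussian or uniform in $[-1,1]$. With probability at least $1-\delta$, the new system has at most
\[
 \Big(C\,t\log^2t\,\log\frac{nt}{\eps\delta}\Big)^n
\]
nondegenerate positive zeros.
\end{corollary}

\begin{remark}
Fix $n$. If $1/\eps$ and $1/\delta$ are polynomial in $t$, we obtain the order $t^n$ predicted by Kushnirenko, up to logarithms. If $\eps=\delta=2^{-t^a}$ for a constant $a$, the bound is still polynomial. So in any counterexample to Question~\ref{q}, the number of zeros must depend on superpolynomially many significant digits of the coefficients. Integrating the tail bound also gives $(\E\,N(f)^q)^{1/q}=O_{n,q}\big((t\log^2t\,\log (t\rho))^n\big)$ for every $q\ge1$.
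\end{remark}

\begin{remark}
Both bounds in Theorem~\ref{thm:main} are optimal up to the $n$th power of a logarithmic factor. Let $G(y)=1+2\sum_{j=1}^k(-1)^jy^{q^j}$ and $y_l=\exp(-q^{-l-1/2})$ for $0\le l\le k$. Then $G(y_l)\to(-1)^l$ as $q\to\infty$. For large $q$, consider the system $G(x_1)=\dots=G(x_n)=0$, either with $t=k+1$ or as an unmixed system with $t=nk+1$. Add independent noise, uniform in $[-\frac1{4t},\frac1{4t}]$, to all coefficients. This is of the form~\eqref{eq:f} with $\sigma_i=3$ and $\rho=6t$. By the Poincar\'e--Miranda theorem, each of the $k^n$ boxes $\prod_i(y_{l_i-1},y_{l_i})$ contains a zero, almost surely nondegenerate by Sard's theorem. In the first case $k^n=(t-1)^n$, and in the second $k^n\ge(2e)^{-n}\binom tn$.
\end{remark}

The earlier degree-free results on random fewnomials concern the expectation for centered Gaussian coefficients. The theorem of~\cite{BET} was extended to different supports by B\"urgisser~\cite{Bu} and by Erg\"ur, Telek and Tonelli-Cueto~\cite{ETT}, whose general bound is $4^{-n}\prod_i|A_i|(|A_i|-1)$. The univariate case with unit variances was settled in~\cite{JPSZ}. These papers estimate an integral formula for the expectation. For concentrated coefficients, bounding the densities in such a formula by their maximum costs a factor $\rho^n$. We replace this factor by $\log^n\rho$.

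The reason behind this gain is deterministic. Let $f_i=\sum_{\alpha\in A_i}c_{i\alpha}x^\alpha$ with $c_{i\alpha}\ne0$, and let $x$ be a nondegenerate positive zero. Put $\pi_{i\alpha}=|c_{i\alpha}|x^\alpha/\sum_\beta|c_{i\beta}|x^\beta$ and, for $w\in\R^n$,
\[
 V_i(w)=\frac12\sum_{\alpha,\beta\in A_i}\pi_{i\alpha}\pi_{i\beta}\langle\alpha-\beta,w\rangle^2,
 \qquad
 \dot f_i(w)=\sum_{\alpha\in A_i}\operatorname{sgn}(c_{i\alpha})\,\pi_{i\alpha}\langle\alpha,w\rangle .
\]
When $\log x$ moves in the direction $w$, the first quantity measures how fast the relative sizes of the terms change, and the second is the normalized derivative of $f_i$. We define the \emph{condition number}
\[
 \kappa(f,x)=\max_{w\neq0}\ \frac{\max_i\sqrt{V_i(w)}}{\max_i|\dot f_i(w)|} .
\]
It is a variant of the toric condition number of Malajovich and Rojas~\cite{MR}, and it is invariant under monomial changes of variables.

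\begin{theorem}\label{thm:cond}
For every $\kappa_0\ge1$, every system with at most $t$ terms per equation has at most
\[
 \big(C\,t\log^2t\,\log(t\kappa_0)\big)^n
\]
nondegenerate positive zeros $x$ with $\kappa(f,x)\le\kappa_0$.
\end{theorem}

For fixed $n$ we can also do without densities. The next result shows that, for an arbitrary system with integer coefficients bounded by $H$, it suffices to randomize the last $O(\log t+\log\log H)$ bits of each coefficient.

\begin{theorem}\label{thm:int}
For every $n$ there is a constant $c$ with the following property. Let $H\ge3$, and let the $\xi_{i\alpha}$ in~\eqref{eq:f} be independent, each uniformly distributed on some set of $W$ integers in $[-H,H]$. Then, with probability at least $1-(t\log H)^c/W$,
\[
 N(f)\le c\,\big(t\log^2t\,\log(tH)\big)^n .
\]
\end{theorem}

The principle that well-conditioned zeros can be counted through a polynomial approximation of low degree goes back to Yomdin~\cite{Yom}. It has been used for random dense polynomials by Diatta and Lerario~\cite{DL} and by Tonelli-Cueto and Tsigaridas~\cite{TT}, and for coarse B\'ezout theorems in~\cite{coarse}. Here the domain is unbounded and the exponents may have widely different sizes, so no single approximation is available. We cut the domain into about $t^n$ polyhedra, on each of which every term is either negligible or close to a polynomial of logarithmic degree in $\log x$. The ill-conditioned zeros are controlled by induction on the dimension. In that step we read an integral as a number of zeros of an auxiliary system, as is done in~\cite{BET}. To answer Question~\ref{q} in the worst case, it would remain to remove $\kappa_0$ from Theorem~\ref{thm:cond}, at the cost of a higher power of $t$.

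\section{Preliminaries}

\subsection{The area formula}

For a smooth map $g\colon\R^m\to\R^m$ and a Borel function $\psi\ge0$ on $\R^m$, we have~\cite[3.2.5]{Fed}
\begin{equation}\label{eq:area}
 \int_{\R^m}\psi(u)\,|\det D_ug|\,du=\int_{\R^m}\ \sum_{\substack{g(u)=v\\ \det D_ug\ne0}}\psi(u)\,dv .
\end{equation}
We write $\|\cdot\|$ for the maximum norm and for the operator norms it induces. The linear part of an affine function $\lambda$ is denoted by $\lambda'$, and $a^+=\max(a,0)$.

\subsection{A polyhedral subdivision}

Let $\cL_1,\dots,\cL_s$ be finite nonempty sets of affine functions on $\R^n$. A \emph{region} is a nonempty set of the form
\[
 \{u\in\R^n\mid \omega_k(u)>\ell(u)\text{ for all $k$ and all }\ell\in\cL_k\setminus\{\omega_k\}\},\qquad \omega\in\cL_1\times\dots\times\cL_s .
\]
The closures of the regions are polyhedra that cover $\R^n$. A sharp form of the next lemma is due to Mont\'ufar, Ren and Zhang~\cite{MRZ}. The form we need has a short proof, based on the standard device of charging a region to its lowest vertex.

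\begin{lemma}\label{lem:regions}
There are at most $\binom{M+n}{n}$ regions, where $M=\sum_k|\cL_k|$.
\end{lemma}

\begin{proof}
Choose $b\in\R^n$ such that the open orthant $\{u_j>b_j\text{ for all }j\}$ meets every region. For each $\omega$ that defines a region, let $P_\omega$ be the polyhedron given by the constraints $\omega_k-\ell\ge0$ for $\ell\in\cL_k\setminus\{\omega_k\}$, labeled $(k,\ell)$, and $u_j-b_j\ge0$, labeled $j$. There are $M+n$ possible labels.

The $P_\omega$ remain nonempty under small independent changes of $b$ and of the $M$ constant terms. After a generic such change, at most $n$ constraints of $P_\omega$ are tight at any point. Choose a linear form $\chi$ with positive coefficients that is injective on the set of all vertices of all $P_\omega$. It attains its minimum on $P_\omega$ at a vertex $u_\omega$. Let $J_\omega$ be the set of the $n$ labels that are tight there. We show that $J_\omega$ determines $\omega$.

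Suppose $J_\omega=J_{\tilde\omega}$. By linear programming duality, $\chi-\chi(u_\omega)$ is a nonnegative combination of the constraint functions of $P_\omega$ with labels in $J_\omega$. Each of these is $\le0$ at $u_{\tilde\omega}$. Indeed, for a label $j$ it vanishes there, and for a label $(k,\ell)$ the function $\ell$ is maximal in $\cL_k$ at $u_{\tilde\omega}$. Hence $\chi(u_{\tilde\omega})\le\chi(u_\omega)$, and symmetry gives $u_{\tilde\omega}=u_\omega$. At this point, $\omega_k$ is the only maximal $\ell\in\cL_k$ with $(k,\ell)\notin J_\omega$, and the same holds for $\tilde\omega_k$. So $\tilde\omega=\omega$.
\end{proof}

From now on we use the coordinates $u=\log x$. For the data in~\eqref{eq:f}, put
\[
 \ell_{i\alpha}(u)=\log\sigma_i(\alpha)+\langle\alpha,u\rangle,\qquad
 \lambda_{i\alpha}=\max_{\beta\in A_i}\ell_{i\beta}-\ell_{i\alpha}\ \ge 0 .
\]
We call $\lambda_{i\alpha}$ the \emph{depth} of the term $(i,\alpha)$. Let $h=\lceil\log_2t\rceil$, and put
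\[
 \nu=(17th^2)^n\ \text{ in general},\qquad \nu=\binom tn(17h^2)^n\ \text{ in the unmixed case}.
\]

\begin{proposition}\label{prop:cells}
For every $T>0$, the space $\R^n$ is covered by at most $\nu$ nonempty polyhedra $Q$, called \emph{cells}, with the following properties.
\begin{enumerate}
\item[(a)] For each $i$ there is a \emph{leading exponent} $\alpha_i\in A_i$ with $\lambda_{i\alpha_i}=0$ on $Q$.
\item[(b)] Each depth $\lambda_{i\alpha}$ is at most $3T/2$ on all of $Q$, or at least $T$ on all of $Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Comparing each term directly with the largest one would involve about $t^2$ affine functions per equation. We compare the terms in a knockout tournament instead.

Fix $i$ and choose a binary tree of height at most $h$ whose leaves are the elements of $A_i$. Identify a node with the set $B\subseteq A_i$ of leaves below it, and put $\ell_B=\max_{\alpha\in B}\ell_{i\alpha}$. Let $\tau=T/(2h)$. For each inner node $B$, with children $B_1$ and $B_2$, and each integer $j$ with $|j|\le2h$, form the set
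\[
 \{\ell_{i\alpha}+j\tau\mid\alpha\in B_1\}\ \cup\ \{\ell_{i\alpha}\mid\alpha\in B_2\}.
\]
These sets have total size at most $th(4h+1)\le5th^2$. Do this for every $i$, or only once in the unmixed case, and let the cells be the closures of the resulting regions. We apply Lemma~\ref{lem:regions} with $M\le5nth^2$ or $M\le5th^2$, respectively. The inequalities $\binom{M+n}n\le(e(M+n)/n)^n$ and, in the unmixed case, $(t/n)^n\le\binom tn$ show that there are at most $\nu$ cells.

The root with $j=0$ gives (a). For (b), note that each function $\ell_{B_2}-\ell_{B_1}-j\tau$ has constant sign on a region. So on $Q$ the difference $\ell_{B_2}-\ell_{B_1}$ stays in $(-\infty,-T]$, in $[T,\infty)$, or in an interval of length $\tau$. Hence each of the nonnegative functions $\ell_B-\ell_{B_1}$ and $\ell_B-\ell_{B_2}$ is at least $T$ on $Q$, or varies by at most $\tau$ on $Q$. Along the path from the leaf $\alpha$ to the root, $\lambda_{i\alpha}$ is a telescoping sum of at most $h$ such functions. Therefore it is at least $T$ on $Q$, or varies by at most $T/2$ on $Q$. This implies (b).
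\end{proof}

\section{Systems on a single cell}\label{sec:cell}

Fix $K\ge1$ and put
\begin{equation}\label{eq:Td}
 T=8\log(10K),\qquad d=\lceil10T\rceil,\qquad\text{so that}\quad K^2e^{-T/4}=0.01 .
\end{equation}
A \emph{cell system} of dimension $m$ with $r$ terms consists of a polyhedron $Q\subseteq\R^m$, affine functions $\lambda_1,\dots,\lambda_r$ on $\R^m$, and a map $g\colon\R^m\to\R^m$ of the form
\begin{equation}\label{eq:g}
 g_i(u)=\sum_{j=1}^r a_{ij}\,e^{-\lambda_j(u)},\qquad \sum_{j=1}^r|a_{ij}|\le1 .
\end{equation}
An index $j$ is \emph{shallow} if $0\le\lambda_j\le3T/2$ on $Q$, and \emph{deep} otherwise. We require that $\lambda_j\ge T$ on $Q$ for all deep $j$. For $v\in\R^m$, let
\[
 Z(v)=\{u\in Q\mid g(u)=v,\ \det D_ug\ne0\}.
\]
The following estimate is the main step towards Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:excess}
Let $v$ have independent coordinates with densities bounded by $\rho$, and suppose that $\theta=2\rho mr/K$ is at most $1$. Then every cell system of dimension $m$ with $r$ terms satisfies
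\[
 \E\,\big(\#Z(v)-d^m\big)^+\le\theta\,d^m .
\]
\end{proposition}

Its proof rests on a deterministic lemma. If $D_ug$ is invertible, we define the norm $\|w\|_u=\|D_ug\,w\|$, and we let $\mu(u)$ be the least number such that
\begin{equation}\label{eq:mu}
 e^{-\lambda_j(u)/2}\,|\lambda_j'(w)|\le\mu(u)\,\|w\|_u\qquad\text{for all $j$ and all }w\in\R^m .
\end{equation}

\begin{lemma}\label{lem:good}
For every $v\in\R^m$, at most $d^m$ points $u\in Z(v)$ satisfy $\mu(u)\le K$.
\end{lemma}

We will use the Taylor polynomial $P$ of degree $d$ of $e^{-s}$ at $0$. For $|s|\le2T$, Lagrange's remainder and $d!\ge(d/e)^d$ give
\begin{equation}\label{eq:taylor}
 |P(s)-e^{-s}|,\ \Big|\frac{d}{ds}\big(P(s)-e^{-s}\big)\Big|\ \le\ e^{2T}\frac{(2T)^d}{d!}\ \le\ e^{2T}(e/5)^{10T}\ \le\ e^{-4T}.
\end{equation}
Define a polynomial map $p$ of degree at most $d$ by $p_i=\sum_{j\text{ shallow}}a_{ij}P(\lambda_j)$. By~\eqref{eq:g} and~\eqref{eq:taylor},
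\begin{equation}\label{eq:approx}
 \|p(u)-g(u)\|\le e^{-T}\qquad\text{for }u\in Q .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Call $u\in Z(v)$ \emph{good} if $\mu(u)\le K$. We map the good points injectively to nondegenerate zeros of $p-v$. By B\'ezout's theorem there are at most $d^m$ of these.

Write $g=g^{\rm sh}+g^{\rm dp}$ for the decomposition into shallow and deep terms, and let $u$ be good. By~\eqref{eq:mu} and~\eqref{eq:Td},
\begin{align}
 |\lambda_j'(w)|&\le Ke^{3T/4}\|w\|_u &&\text{for shallow }j,\label{eq:sh}\\
 e^{-\lambda_j(u)}|\lambda_j'(w)|&\le Ke^{-T/2}\|w\|_u\le0.01\,\|w\|_u&&\text{for deep }j.\label{eq:dp}
\end{align}
Say that $y\in\R^m$ is \emph{close} to $u$ if $|\lambda_j(y)-\lambda_j(u)|\le4Ke^{-T/4}$ for all shallow $j$. Since $4Ke^{-T/4}\le0.04$, we then have, for shallow $j$, both $|\lambda_j(y)|\le2T$ and
\[
 \big|e^{-\lambda_j(y)}-e^{-\lambda_j(u)}\big|\,|\lambda_j'(w)|\le8Ke^{-T/4}\,e^{-\lambda_j(u)}|\lambda_j'(w)|\le8K^2e^{-T/4}\|w\|_u=0.08\,\|w\|_u .
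\]
Combining this with~\eqref{eq:dp}, and~\eqref{eq:taylor} with~\eqref{eq:sh}, we obtain for $y$ close to $u$
\begin{equation}\label{eq:der}
 \|(D_yg^{\rm sh}-D_ug)w\|\le0.09\,\|w\|_u,\qquad \|(D_yp-D_ug)w\|\le0.1\,\|w\|_u .
\end{equation}

Let $B_u=\{y\mid\|y-u\|_u\le2e^{-T}\}$. By~\eqref{eq:sh}, all $y\in B_u$ satisfy
\begin{equation}\label{eq:half}
 |\lambda_j(y)-\lambda_j(u)|\le2Ke^{-T/4}\qquad\text{for shallow }j,
\end{equation}
so they are close to $u$. Consider the map $y\mapsto y-(D_ug)^{-1}(p(y)-v)$ and the norm $\|\cdot\|_u$. By~\eqref{eq:der} the map has Lipschitz constant at most $0.1$ on $B_u$, and by~\eqref{eq:approx} it moves $u$ by at most $e^{-T}$. Hence it has a fixed point $z_u\in B_u$. This is a zero of $p-v$, and it is nondegenerate by~\eqref{eq:der}. It need not lie in $Q$.

Now suppose that $z_u=z_{\tilde u}$ for good points $u$ and $\tilde u$, and put $w=\tilde u-u$. By symmetry we may assume $\|w\|_{\tilde u}\le\|w\|_u$. By~\eqref{eq:half}, applied to both points, the whole segment from $u$ to $\tilde u$ is close to $u$. So~\eqref{eq:der} yields
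\[
 \|g^{\rm sh}(\tilde u)-g^{\rm sh}(u)-D_ug\,w\|\le0.09\,\|w\|_u .
\]
A deep term is monotone along the segment, so~\eqref{eq:dp} at the two endpoints gives
\[
 \big|e^{-\lambda_j(\tilde u)}-e^{-\lambda_j(u)}\big|\le\max\big(e^{-\lambda_j(u)},e^{-\lambda_j(\tilde u)}\big)\,|\lambda_j'(w)|\le0.01\,\|w\|_u .
\]
Thus $\|g^{\rm dp}(\tilde u)-g^{\rm dp}(u)\|\le0.01\,\|w\|_u$. Since $g(\tilde u)=g(u)$, we conclude that $\|w\|_u\le0.1\,\|w\|_u$, and hence $\tilde u=u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:excess}]
We use induction on $m$. For $m=0$ the claim is trivial, because $\#Z(v)\le1$. Let $m\ge1$.

Put $\gamma_j=e^{-\lambda_j/2}$, which takes values in $(0,1]$ on $Q$. Let $g^{ij}$ be the map obtained from $g$ by replacing its $i$th component with $\gamma_j$. By Cramer's rule, the $i$th coefficient of the linear form $D_u\gamma_j\circ(D_ug)^{-1}$ is $\det D_ug^{ij}/\det D_ug$. Since $D_u\gamma_j=-\frac12\gamma_j(u)\lambda_j'$, it follows that
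\[
 \mu(u)\,|\det D_ug|\le2\sum_{i,j}|\det D_ug^{ij}| ,
\]
where we set $\mu(u)=0$ if $D_ug$ is singular. Let $\varphi_k\le\rho$ be the density of $v_k$. The area formula~\eqref{eq:area} gives
\begin{equation}\label{eq:summu}
 \E\sum_{u\in Z(v)}\mu(u)=\int_Q\mu(u)\,|\det D_ug|\prod_k\varphi_k(g_k(u))\,du\ \le\ 2\rho\sum_{i,j}I_{ij},
\end{equation}
where
\[
 I_{ij}=\int_Q|\det D_ug^{ij}|\prod_{k\ne i}\varphi_k(g_k(u))\,du .
\]

If $\lambda_j$ is constant, then $I_{ij}=0$. Otherwise we apply~\eqref{eq:area} to $g^{ij}$ and find
\[
 I_{ij}=\int_0^1\E\,\#\{u\in Q\mid\gamma_j(u)=s,\ g_k(u)=v_k\text{ for }k\ne i,\ \det D_ug^{ij}\ne0\}\,ds .
\]
The set $\{\gamma_j=s\}$ is an affine hyperplane. Restricting $Q$, the affine functions and $(g_k)_{k\ne i}$ to it gives a cell system of dimension $m-1$ with $r$ terms, and the integrand is the expected number of its nondegenerate solutions. By the induction hypothesis, $I_{ij}\le2d^{m-1}\le d^m$.

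Finally, Lemma~\ref{lem:good} shows that $(\#Z(v)-d^m)^+$ is at most the number of $u\in Z(v)$ with $\mu(u)>K$. By~\eqref{eq:summu}, the expectation of this number is at most $2\rho mr\,d^m/K$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Put $R=2nt/\delta$ and $K=4R\rho n^2t/\delta$, and define $T$ and $d$ by~\eqref{eq:Td}. Then $d=O(\log(nt\rho/\delta))$ with an absolute constant. By Markov's inequality, the event $\Omega=\{\sum_{i,\alpha}|\xi_{i\alpha}|\le R\}$ has probability at least $1-\delta/2$.

Take the cells of Proposition~\ref{prop:cells} for this $T$. They do not depend on $\xi$. Fix a cell $Q$ with leading exponents $\alpha_i$, and divide $f_i$ by the positive function $R\,\sigma_i(\alpha_i)x^{\alpha_i}$. This does not change the nondegenerate zeros, and it turns $f=0$ into $g(u)=v$, where
\begin{equation}\label{eq:normal}
 g_i(u)=\frac1R\sum_{\alpha\ne\alpha_i}\xi_{i\alpha}\,e^{-(\ell_{i\alpha_i}-\ell_{i\alpha})(u)},\qquad v_i=-\frac{\xi_{i\alpha_i}}R .
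\end{equation}
On $Q$, the affine function $\ell_{i\alpha_i}-\ell_{i\alpha}$ equals the depth $\lambda_{i\alpha}$. Let $N_Q$ be the number of nondegenerate solutions in $Q$.

We condition on the $\xi_{i\alpha}$ with $\alpha\ne\alpha_i$. If the sum of their absolute values exceeds $R$, then $\Omega$ does not occur. Otherwise~\eqref{eq:normal} is a cell system with at most $nt$ terms, and the $v_i$ are independent with densities bounded by $R\rho$. Proposition~\ref{prop:excess} applies with $\theta\le2R\rho n^2t/K=\delta/2$. Therefore $\E\,[\mathbf 1_\Omega(N_Q-d^n)^+]\le\frac\delta2d^n$, and summing over the cells gives
\[
 \E\,\big[\mathbf 1_\Omega\,(N(f)-\nu d^n)^+\big]\le\frac\delta2\,\nu d^n .
\]
By Markov's inequality again, $N(f)\le2\nu d^n$ with probability at least $1-\delta$. Inserting the two values of $\nu$ proves the theorem.\qed

\medskip
Corollary~\ref{cor:smoothed} is the case $\sigma_i(\alpha)=2|c_{i\alpha}|$ and $\xi_{i\alpha}=\operatorname{sgn}(c_{i\alpha})(1+\eps\zeta_{i\alpha})/2$, with $\rho=1/\eps$. (An equation with fewer than two terms allows no nondegenerate positive zeros.)

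In mass action kinetics, one rate constant multiplies a monomial in all equations at once. The argument extends to this situation, with a larger polynomial.

\begin{proposition}
Let $c_1,\dots,c_t\in\R^n$ and $\alpha_1,\dots,\alpha_t\in\R^n$ with $t>n$, and let $\xi_1,\dots,\xi_t$ be independent and $\rho$-admissible. With probability at least $1-\delta$, the system $\sum_j\xi_j\,x^{\alpha_j}c_j=0$ has at most $\binom tn(Ct\log(t\rho/\delta))^n$ nondegenerate positive solutions.
\end{proposition}

\begin{proof}
We may assume that the $c_j$ span $\R^n$, since otherwise all solutions are degenerate. For an $n$-element set $B$ of indices, let $c_B$ be the matrix with columns $c_j$, $j\in B$, and put $w_B=|\det c_B|\prod_{j\in B}x^{\alpha_j}$. For invertible $c_B$, let $P_B$ be the polyhedron of those $u=\log x$ at which $w_B$ is maximal among all such sets. Multiply the system by $c_B^{-1}$ and divide the equation with index $i\in B$ by $x^{\alpha_i}$. By Cramer's rule, the result is
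\[
 \xi_i+\sum_{j\notin B}\pm\,\xi_j\,e^{-\lambda_{ij}(u)}=0,\qquad e^{-\lambda_{ij}}=w_{B\setminus\{i\}\cup\{j\}}/w_B ,
\]
where vanishing terms are omitted. The $\lambda_{ij}$ are affine and nonnegative on $P_B$. Lemma~\ref{lem:regions}, applied to the sets $\{\lambda_{ij},T\}$, divides $P_B$ into at most $(e(2t+1))^n$ polyhedra on which each $\lambda_{ij}$ stays $\le T$ or stays $\ge T$. We use these as cells, condition on the $\xi_j$ with $j\notin B$, and conclude as above, with the same $R$ and $K$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cond}}

Take $\sigma_i(\alpha)=|c_{i\alpha}|$, $\xi_{i\alpha}=\operatorname{sgn}(c_{i\alpha})$, $R=t$ and $K=t^2\kappa_0$. On every cell $Q$, the equations~\eqref{eq:normal} form a cell system. Let $x$ be a nondegenerate zero with $u=\log x\in Q$. We have $\pi_{i\alpha}=e^{-\lambda_{i\alpha}(u)}/s_i$, where $s_i=\sum_\beta e^{-\lambda_{i\beta}(u)}$ lies in $[1,t]$. Keeping only the pair $\{\alpha,\alpha_i\}$ in the definition of $V_i$, we get
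\[
 e^{-\lambda_{i\alpha}(u)/2}\,|\langle\alpha-\alpha_i,w\rangle|\le t\sqrt{V_i(w)} .
\]
Moreover, $f_i(x)=0$ implies $D_ug_i\,w=(s_i/t)\,\dot f_i(w)$, so that $|\dot f_i(w)|\le t\,\|w\|_u$. Hence $\mu(u)\le t^2\kappa(f,x)$. By Lemma~\ref{lem:good}, at most $\nu d^n$ zeros satisfy $\kappa(f,x)\le\kappa_0$. Since $d=O(\log(t\kappa_0))$, the theorem follows.\qed

\section{Proof of Theorem~\ref{thm:int}}

The argument follows the pattern of the quantitative Sard theorem~\cite{YC}. In this section, implied constants depend only on $n$. Put $R=tH$, $K=R^{c_0}$ and $\eta=K^{-1/3}$, where $c_0$ is sufficiently large in terms of $n$.

Fix a cell $Q$ and condition on the coefficients that are not leading. Then~\eqref{eq:normal} is a cell system, for which we use the notation of Section~\ref{sec:cell}. The vector $v$ is uniform on a grid $\Gamma=\Gamma_1\times\dots\times\Gamma_n$, where each $\Gamma_i$ consists of $W$ numbers at mutual distance at least $1/R$. Call $v$ \emph{bad} if $\mu(u)>K$ for some $u\in Z(v)$. We first show that all bad values lie near an algebraic hypersurface of low degree.

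Let $Y_0\supseteq Q$ be the polyhedron on which $0\le\lambda_j\le3T/2$ for all shallow $j$. We define a set $Y\subseteq Y_0$ such that
\begin{equation}\label{eq:Y}
 \vol\,p(Y)=O(tT^n\eta),\qquad \mu(u)\le K\quad\text{for all }u\in Q\setminus Y .
\end{equation}
If the forms $\lambda_j'$ with $j$ shallow do not span the dual of $\R^n$, then $p(Y_0)$ has volume zero and we take $Y=Y_0$. Otherwise, choose $n$ of these forms whose determinant has maximal absolute value, and use the corresponding $\lambda_j$ as affine coordinates. This does not affect $\mu$. Now $Y_0\subseteq[0,3T/2]^n$, and by Cramer's rule every shallow $\lambda_j'$ has coefficients in $[-1,1]$. By~\eqref{eq:taylor}, $\|D_up\|=O(1)$ on $Y_0$. Put
\[
 Y=\big\{u\in Y_0\ \big|\ |\det D_up|\le\eta,\ \text{ or }\ |\lambda_j(u)|\le\eta\,\|\lambda_j'\|\text{ for some deep }j\big\}.
\]
The second condition describes at most $nt$ slabs of width $O(\eta)$, so the area formula gives the volume bound in~\eqref{eq:Y}.

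Let $u\in Q\setminus Y$. Then $e^{-\lambda_j(u)/2}\|\lambda_j'\|\le1/\eta$ for all $j$. For shallow $j$ this holds because $n\le1/\eta$, and for deep $j$ because $se^{-s/2}\le1$ for $s\ge0$. It follows that
\[
 \|D_ug-D_up\|\le\max\big(e^{-T/2}/\eta,\ ne^{-4T}\big)\le K^{-3}.
\]
Since $\|(D_up)^{-1}\|=O(1/\eta)$, the matrix $D_ug$ is invertible with $\|(D_ug)^{-1}\|=O(1/\eta)$. Thus $\mu(u)=O(\eta^{-2})$, which is at most $K$ for large $c_0$. This proves~\eqref{eq:Y}.

The set $p(Y)$ is the projection of a semialgebraic subset of $\R^{2n}$ defined by $O(t)$ polynomials of degree at most $nd$. By quantifier elimination in a fixed number of variables~\cite[Chap.~14]{BPR}, it is defined by sign conditions on $(td)^{O(1)}$ nonzero polynomials of degree $d^{O(1)}$. Its boundary therefore lies in the real zero set $X$ of their product, a nonzero polynomial of degree $\Delta\le(td)^{O(1)}$. For large $c_0$ we have $\vol\,p(Y)<(2R)^{-n}$ and $e^{-T}<1/(4R)$. So $p(Y)$ contains no cube of side $1/(2R)$, and each of its points is within distance $1/(4R)$ of $X$. By~\eqref{eq:Y} and~\eqref{eq:approx}, every bad $v$ is within distance $1/(2R)$ of $X$.

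We next count the bad points of $\Gamma$. On the $i$th axis choose $W+1$ numbers that interlace $\Gamma_i$ and keep distance at least $1/(2R)$ from it. They define $W^n$ closed boxes, one around each point of $\Gamma$, and the box of a bad point meets $X$. In such a box, choose a face of least dimension that meets $X$. There are two possibilities.
\begin{itemize}
\item The face is a vertex. By the Schwartz--Zippel lemma, at most $\Delta(W+1)^{n-1}$ vertices lie on $X$.
\item The face has positive dimension. Its relative boundary then avoids $X$, so its relative interior contains a connected component of the intersection of $X$ with the affine hull of the face. There are $O(W^{n-1})$ such affine hulls. In each of them, $X$ has at most $\Delta(2\Delta-1)^{n-1}$ components by Milnor's bound~\cite{Mil}.
\end{itemize}
A face belongs to at most $2^n$ boxes. Hence $v$ is bad with probability $O(\Delta^n/W)$.

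We have $d=O(\log(tH))$, and there are at most $\nu\le(17th^2)^n$ cells. So, with probability at least $1-(t\log H)^{O(1)}/W$, the value $v$ is bad for no cell. In that case Lemma~\ref{lem:good} gives $N(f)\le\nu d^n$, which completes the proof.\qed

\begin{thebibliography}{99}\small

\bibitem{BPR} S.~Basu, R.~Pollack and M.-F.~Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

\bibitem{Bihan} F.~Bihan, \emph{Polynomial systems with $\binom{n+k}{n}$ positive solutions}, arXiv:2612.02674.

\bibitem{BS} F.~Bihan and F.~Sottile, \emph{New fewnomial upper bounds from Gale dual polynomial systems}, Mosc. Math. J. 7 (2007), 387--407.

\bibitem{coarse} L.~Buhovsky, J.~Payette, I.~Polterovich, L.~Polterovich, E.~Shelukhin and V.~Stojisavljevi\'c, \emph{Coarse nodal count and topological persistence}, arXiv:2206.06347.

\bibitem{Bu} P.~B\"urgisser, \emph{Real zeros of mixed random fewnomial systems}, Proc. ISSAC 2023; arXiv:2301.00273.

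\bibitem{BET} P.~B\"urgisser, A.~A.~Erg\"ur and J.~Tonelli-Cueto, \emph{On the number of real zeros of random fewnomials}, SIAM J. Appl. Algebra Geom. 3 (2019), 721--732.

\bibitem{DL} D.~N.~Diatta and A.~Lerario, \emph{Low-degree approximation of random polynomials}, Found. Comput. Math. 22 (2022), 77--97.

\bibitem{ETT} A.~A.~Erg\"ur, M.~L.~Telek and J.~Tonelli-Cueto, \emph{On the number of real zeros of random sparse polynomial systems}, arXiv:2306.06784.

\bibitem{Fed} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{Haas} B.~Haas, \emph{A simple counterexample to Kouchnirenko's conjecture}, Beitr\"age Algebra Geom. 43 (2002), 1--8.

\bibitem{HJ} F.~Horn and R.~Jackson, \emph{General mass action kinetics}, Arch. Rational Mech. Anal. 47 (1972), 81--116.

\bibitem{JPSZ} G.~Jindal, A.~Pandey, H.~Shukla and C.~Zisopoulos, \emph{How many zeros of a random sparse polynomial are real?}, Proc. ISSAC 2020.

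\bibitem{Kho} A.~G.~Khovanskii, \emph{Fewnomials}, Transl. Math. Monogr. 88, Amer. Math. Soc., 1991.

\bibitem{KPT} P.~Koiran, N.~Portier and S.~Tavenas, \emph{On the intersection of a sparse curve and a low-degree curve: a polynomial version of the lost theorem}, Discrete Comput. Geom. 53 (2015), 48--63.

\bibitem{MR} G.~Malajovich and J.~M.~Rojas, \emph{High probability analysis of the condition number of sparse polynomial systems}, Theoret. Comput. Sci. 315 (2004), 525--555.

\bibitem{Mil} J.~Milnor, \emph{On the Betti numbers of real varieties}, Proc. Amer. Math. Soc. 15 (1964), 275--280.

\bibitem{MRZ} G.~Mont\'ufar, Y.~Ren and L.~Zhang, \emph{Sharp bounds for the number of regions of maxout networks and vertices of Minkowski sums}, SIAM J. Appl. Algebra Geom. 6 (2022), 618--649.

\bibitem{PR} K.~Phillipson and J.~M.~Rojas, \emph{Fewnomial systems with many roots, and an adelic tau conjecture}, in: Tropical and Non-Archimedean Geometry, Contemp. Math. 605, Amer. Math. Soc., 2013.

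\bibitem{ST} D.~A.~Spielman and S.-H.~Teng, \emph{Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time}, J. ACM 51 (2004), 385--463.

\bibitem{TT} J.~Tonelli-Cueto and E.~Tsigaridas, \emph{Condition-based low-degree approximation of real polynomial systems}, research announcement.

\bibitem{WW} M.~Wang and J.~Wang, \emph{Positive roots of fewnomial systems: unified lower and upper bounds, and a sharp bivariate five-monomial bound}, arXiv:2612.11382.

\bibitem{Yom} Y.~Yomdin, \emph{Global bounds for the Betti numbers of regular fibers of differentiable mappings}, Topology 24 (1985), 145--152.

\bibitem{YC} Y.~Yomdin and G.~Comte, \emph{Tame Geometry with Application in Smooth Analysis}, Lecture Notes in Math. 1834, Springer, 2004.

\end{thebibliography}

\end{document}
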